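\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\hd}[1]{\par\medskip\noindent\underline{#1}:}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\done}{\hfill$\Box$}
\begin{document}

\title{Real and fake market histories give different volatilities\\ in the crowded Minority Game}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent Coolen's Reply [2] stresses that the solution in [1] covers only time-translation invariant states above the critical point. It leaves open whether real and fake histories differ below that point, as the simulations of Ho et al [3] indicate. Here I prove that they differ by an unbounded factor in the crowded limit of the original game [4], and I identify the periodic state responsible.

There are $N$ agents ($N$ odd) and $P=2^M$ histories $\mu\in\{-1,1\}^M$, with $\alpha=P/N$. Agent $i$ owns two tables $R^{i1},R^{i2}$ of independent fair signs. It bids according to the table with the higher score, tossing a coin at a tie. The total bid $A(t)$ is the sum of these bids and an external bid $A_e(t)=\pm a_e$, where $a_e\ge0$ is even and the signs are independent and fair. Scores start at zero, and the score of a table $R$ changes by $-R_{\mu(t)}b(t)$, where $b(t)=\sgn A(t)$. {\em Fake} histories are independent and uniform. A {\em real} history starts uniformly, and is updated by dropping its oldest letter and appending $b(t)$. The crowded limit is
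\begin{equation}\label{lim}
M\to\infty,\qquad N/P^2\to\infty .
\end{equation}
Let $m(t)$ count the histories seen an odd number of times before $t$. Let $x(\tau)$ be the function of period 2 that equals $\tau(2-\tau)/2$ on $[0,2]$. Two statements from the literature, paraphrased here, can be tested in this limit.

\begin{itemize}
\item
{\em In the symmetric phase, real and fake histories give the same long-time volatility} [5,6].
\\[3mm]
\underline{False (Theorem 1)}: Let $\sqrt{NP}\ll a_e\ll N/\sqrt P$, and for given tables put $\sigma^2=\lim_{n\to\infty}(nN)^{-1}\sum_{t<n}\E A(t)^2$. For tables in a set of probability tending to one,
\[
\sigma^2_{\rm fake}=\frac{1+o(1)}{\pi\alpha},\qquad\qquad
\sigma^2_{\rm real}=\frac{(1+o(1))\ln P}{4\pi\alpha}.
\]
Moreover, there is $c>0$ such that, with real histories, for large $M$ and {\em every} $k\ge1$, with probability at least $1-P^{-c}$,
\begin{equation}\label{prof}
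|m(t)/P-x(t/P)|\le P^{-c}\qquad\text{for all } 2P(k-1)\le t\le 2Pk .
\end{equation}
So the real game never becomes time-translation invariant, and its volatility is not a function of $\alpha$ alone. The external bid is negligible next to the crowd size $N/\sqrt P$. Its role is to settle the nearly balanced rounds without bias.

\item
{\em With real histories, each history is likely to appear exactly once in each successive block of $P$ rounds} [3].
\\[3mm]
\underline{False (Theorem 2)}: Let $a_e=0$, which is the unmodified game of [4], and put $Q(\tau)=N^{-2}\sum_{t<\tau P}A(t)^2$. In probability,
\[
Q_{\rm fake}(\tau)\to\frac{\tau}{\pi},\qquad\qquad
Q_{\rm real}(\tau)\to
\begin{cases}\dfrac1\pi\ln\dfrac{2}{2-\tau},&\tau<2,\\[2mm] \infty,&\tau\ge2.\end{cases}
\]
With real histories and $\tau<2$, the fractions of histories seen $0,1,2$ times before $\tau P$ tend to $(1-\tau/2)^2$, $x(\tau)$ and $\tau^2/4$.
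\\[3mm]
Thus only half of the histories appear exactly once in the first block. The main conclusion of [3], that real histories raise the volatility, does hold: over the first $\tau P$ rounds, for any $\tau\ge2$, the ratio diverges.
\end{itemize}

\noindent The closest earlier work is by Acosta et al [9]. They proved the alternation of outcomes seen in [7] for a population containing every possible agent. They also expressed the volatility through the statistics of $m(t)$, and obtained the value $1/\pi\alpha$ for fake histories. The reduction below follows them; what is new is the solution for real histories. Eulerian circuits were identified as attractors of the game in [8]. The walk that arises obeys the least-used-first rule [11], and its layered structure resembles that of rotor walks [12]. The editing and toggling of shift registers used below are ideas of Arratia, Canfield and Hales [10].

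\hd{Reduction to a walk}
Let $u_\mu(t)$ be the sum of $b(t')$ over $t'<t$ with $\mu(t')=\mu$. Put $\omega^i=\frac12(R^{i1}+R^{i2})$ and $\xi^i=\frac12(R^{i1}-R^{i2})$. Agent $i$ bids $\omega^i_\mu-\xi^i_\mu\sgn(\xi^i\cdot u)$, where $\sgn0$ is a coin. A sum of $m$ entries of $\xi^i$ vanishes with probability
\[
\kappa_m=4^{-m}\binom{2m}{m},\qquad\text{where}\quad \frac1{m+1}\le\pi\kappa_m^2\le\frac1m .
\]
Fix $u\in\{0,\pm1\}^P$ with $m$ non-zero entries. Conditioning on $\xi^i_\mu$ shows that a bid has mean $-u_\mu\kappa_m$. If $u_\mu\ne0$ and all ties are resolved in favour of the bid $u_\mu$, the mean is still $-u_\mu\kappa_{m-1}/2$.

Consider the sum of the coin-averaged bids and the sum of these worst-case bids. By Hoeffding's inequality, each deviates from its mean by more than $2\sqrt{NP}$ with probability at most $2e^{-2P}$. There are only $P3^P$ pairs $(\mu,u)$, so with probability tending to one no such deviation occurs. For these tables $u_\mu\neq0$ forces $b=-u_\mu$, because $\sqrt{NP}+a_e\ll N/\sqrt P$. Hence $u(t)\in\{0,\pm1\}^P$ for ever, with $m(t)$ non-zero entries. In particular $(\mu,u)$ is a finite Markov chain, and $\sigma^2$ exists.

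Call step $t$ {\em forced} if $u_{\mu(t)}(t)\ne0$, and {\em free} otherwise. Uniformly in $t$,
\begin{equation}\label{red}
\E\big[A(t)/N+u_{\mu(t)}(t)\,\kappa_{m(t)}\big]^2=O(P/N+a_e^2/N^2)=o(1/P).
\end{equation}
By the triangle inequality, it suffices in both theorems to sum $\kappa^2_{m(t)}$ over the forced steps.

For fake histories $m(t)$ is the Ehrenfest urn, and a step is forced with probability $m/P$. The urn spends a vanishing fraction of the time below any fixed bound, both in the long run and before $\tau P$. The mean contribution per step is therefore $(1+o(1))/\pi P$. The martingale part of the sum up to $\tau P$ has variance at most $\sum_t\E[m\kappa_m^4]/P=o(1)$. This proves both statements about fake histories.

A real history walks on the de Bruijn graph, starting at $v_0=\mu(0)$. The $2P$ edges are the words of length $M+1$. An edge runs from its prefix (its {\em tail}) to its suffix (its {\em head}). The two edges with a given tail are {\em siblings}. The walk always takes the less used sibling, and has a choice only at free steps. From now on I impose this rule for all tables, which changes the process only on an event of vanishing probability.

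\hd{Levels}
Let $f_t(e)$ count the traversals of $e$ before time $t$. A step has {\em level} $k$ if it is the $k$th traversal of its edge. Let $c_k(v)$ be the letter chosen at the free step of level $k$ from $v$, and put $E_k(t)=\{e:f_t(e)\ge k\}$. For an edge set $F$, let $s(F)$ and $d(F)$ count the vertices with exactly one and with two out-edges in $F$. Then
\[
s(F)=s(F^c)=|F|-2d(F),\qquad m(t)=\sum_k s(E_k(t)).
\]
A step of level $k$ lowers $s(E_k)$ by one if it is forced, and raises it by one if it is free.

\hd{Lemma 1} {\em A step of level $k+1$ from $v$ is preceded by steps of level $k$ along both in-edges of $v$. Level $k$ is complete before level $k+M+1$ begins. The steps of level at least $k$ form a walk $X^k$ from $v_0$, which obeys the same rule with the choices $c_k,c_{k+1},\dots$.}

\hd{Proof} Suppose step $t$ leaves $v$ at a level above $k$, and put $g=\min(f_t,k)$. At $v$ the outflow of $g$ is $2k$, which is at least its inflow. At any other vertex the outflow of $f_t$ is at least its inflow. Since the counts of siblings differ by at most one, there
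\[
{\rm out}(g)=\min({\rm out}(f_t),2k)\ge\min({\rm in}(f_t),2k)\ge{\rm in}(g).
\]
Summing over the vertices shows that outflow equals inflow everywhere. At $v$ this is the first claim. Iterating it $M$ times gives the second, since every vertex reaches $v$ in $M$ steps. Finally, $g$ is balanced before and after each maximal run of steps of level at most $k$. Such runs are therefore closed and can be deleted, which leaves a walk with edge counts $(f-k)_+$. \done

\medskip
A {\em register} is a permutation $\Pi$ of the edges which at each vertex maps the two in-edges to the two out-edges. The choice between the two possible pairings is the {\em switch} at that vertex. In a {\em random} register the switches are independent and fair. An {\em arc} is a sequence $e,\Pi e,\dots,\Pi^{n-1}e$ of distinct edges. A set is {\em admissible} if it is a union of cycles and at most one arc. The complement of such a set is also admissible.

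Call the walk {\em fair} if the $c_k(v)$ are independent fair signs, independent of $v_0$. In that case all the $X^k$ have the same law, and $X^{k+1}$ is independent of $c_k$.

\hd{Lemma 2} {\em In the fair walk, the steps of level $k$ traverse, one after another, the cycles of a random register independent of $X^{k+1}$. In the game with $a_e=0$, the steps of level 1 do the same for a random register independent of the first edge.}

\hd{Proof} The first arrival of $X^k$ at $v\ne v_0$ has level $k$. Pair its edge with the edge by which $X^k$ then leaves, and pair the two remaining edges. At $v_0$ use an extra coin.

Each maximal run of level $k$ in $X^k$ is closed. It starts at the current position of $X^{k+1}$ and exhausts that vertex. So the first run traverses the one or two cycles through $v_0$, and each later run traverses one cycle.

In the fair walk each switch is set by a fresh fair sign, even given $X^{k+1}$. If $a_e=0$, the past before the first visit to $v$ does not involve the table entries at $v$. These are symmetric, so $c_1(v)$ is again a fresh fair sign. \done

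\hd{Random registers}
Call an event {\em typical} if its probability is at least $1-P^{-c}$ for large $M$, where $c>0$ may depend on fixed parameters. Put $T=\lceil P^{0.6}\rceil$ and $\bar Z=T^2/2P$. Let $Z(e,e')$ count the pairs $0\le i,j<T$ for which $\Pi^ie$ and $\Pi^je'$ are siblings.

\hd{Lemma 3} {\em Fix $\epsilon>0$. Typically a random register has at most $P^\epsilon$ cycles, and all admissible $F$ satisfy
\begin{equation}\label{dF}
\big|d(F)-|F|^2/4P\big|\le P^{-0.01}|F|+P^{0.01}.
\end{equation}
For independent uniform edges $e,e'$, we have $\E|Z-\bar Z|=O(P^{-0.1}\bar Z)$.}

\hd{Proof for small sets} Fix a small $\gamma>0$, and put $L=\lfloor\gamma M\rfloor$ and $H=\lceil7/\gamma\rceil$. Let $B$ be the set of vertices containing a subword of length $M-L$ with a period at most $L$. Then $|B|\le(L+1)2^{2L+1}\le P^{3\gamma}$.

Fix one or two starting edges, and lengths at most $\ell\le P^{1-2\gamma}$. List the iterates of the first edge under $\Pi$, and then those of the second. Each step appends one letter to a word. A step is a {\em repeat} if its tail is the tail of an edge already listed. At every other step the new letter is a fair sign. A stage of the listing is {\em proper} if its edges are distinct and have tails outside $B$. It is {\em tame} if, in addition, no word of length $M-L$ has more than $H$ disjoint occurrences among the appended letters.

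At a tame stage, any $M$ consecutive steps contain at most $K=K(\gamma)$ repeats. To see this, take $L+1$ consecutive steps. Their tails share a subword $z$ of length $M-L$, and each repeat supplies another occurrence of $z$. Different repeats supply different occurrences, since otherwise a word of length $M+1$ would be listed twice. As $z$ has no period at most $L$, its occurrences start more than $L$ apart. By tameness there are only $O(H/\gamma)$ of them, which proves the assertion. Consequently, given any stage, for $j\le M$,
\begin{equation}\label{spell}
\Pr(\text{the next $j$ letters spell a given word and lead to a tame stage})\le2^{K-j}.
\end{equation}
A proper stage that is not tame is preceded by a tame one in which some word has $H$ disjoint occurrences. By (\ref{spell}) this has probability at most $P(2\ell\,2^{K-M+L})^H=O(P^{-6})$.

Now count the cycles of length $\ell\le P^{1-2\gamma}$ that avoid $B$. If $\ell>M$, closing the cycle prescribes the last $M$ letters, which has probability $O(1/P)$ for each starting edge. If $\ell\le M$, there are $2^\ell$ possible starting edges, and each prescribes $\ell-1$ letters. In both cases the expected number of cycles is $O(1/\ell)$. There are at most $2|B|+2P^{2\gamma}$ other cycles. By Markov's inequality, typically there are at most $P^{4\gamma}$ cycles in all.

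Next count the repeats. After the first $M$ steps of an arc, a repeat requires the preceding $M$ letters to spell one of at most $2\ell+M$ words known $M$ steps earlier. These are the old tails and the periodic continuations. Thus, in each residue class modulo $M$, the number of repeats at tame stages is dominated by a binomial variable with $2\ell$ trials and parameter $2^K(2\ell+M)/P$. This variable exceeds six times its mean plus $10M$ with probability at most $P^{-10}$. Take a union bound over the $O(P^4)$ starting edges and lengths. Typically, every union of at most two disjoint arcs, with lengths at most $\ell$ and tails outside $B$, then has $d=O(M^2(1+\ell^2/P))$.

Deleting the edges with tails in $B$ splits an admissible set into at most $P^{5\gamma}$ arcs. Summing over pairs of arcs gives
\begin{equation}\label{small}
d(F)\le P^{11\gamma}(1+|F|^2/P)
\end{equation}
when $|F|\le P^{1-2\gamma}$. For larger $F$ this bound is trivial.

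\hd{Proof for large sets} Generate the first $T$ iterates of $e$ and of $e'$ by editing two words $w,w'$, each of $M+T$ independent fair signs. Copy the first $M+1$ letters of each word. Copy each later letter too, setting the switch accordingly, unless that switch has already been set; in that case follow the switch.

Place $w'$ after $w$. A {\em window} is a block of $M$ positions occupied by one of the $2T$ tails, and is indexed by its first position. A {\em near-match} is an ordered pair of distinct windows whose unedited contents differ in at most two letters. Let $G$ be the following event.
\begin{itemize}
\item[(a)] Every near-match $(p,q)$ has $|p-q|>4M$, and involves the first window of neither word.
\item[(b)] Any near-matches $(p,q)$, $(p',q')$ with $|p-p'|\le2M$ have $q-p=q'-p'$ and $|p-p'|<M$.
\end{itemize}
Comparisons of independent fair signs are independent and fair whenever the compared pairs form a forest. The comparisons of one near-match form a forest, so (a) fails with probability $O(M^3T/P)$.

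Suppose two near-matches satisfy (a) but violate (b). Their comparisons form two matchings between the union of the windows $p,p'$ and its complement. If the displacements differ, an alternating path drifts and cannot close. If they agree, the matchings are vertex-disjoint. So we again have a forest, and $\Pr(G^c)=O(M^3T/P+M^5T^3/P^2)=O(P^{-0.1})$.

A {\em coincidence} is a pair of windows that are equal after editing. I claim that on $G$ the listed edges are distinct, and the windows of all coincidences are more than $2M$ apart. Suppose this holds so far. An edit occurs only just after the later window of a coincidence, so each window contains at most one edit. A new coincidence is therefore a near-match. The letters preceding its two windows differ, because the listed edges are distinct. If it were within $2M$ of an old coincidence, (b) would make the two overlap with equal displacements. The one further right would then have equal preceding letters, a contradiction. The next edge is thus the unused sibling, and the claim follows by induction.

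In particular, coincidences contain no edits. Call a pair of windows a {\em leftmost match} if, before editing, they are equal and their preceding letters differ. On $G$ a leftmost match contains no edit. Otherwise (b) would place a coincidence with the same displacement less than $M$ to its left, which would make the preceding letters equal. Hence $Z\ge Z_0$ on $G$, where $Z_0$ counts the leftmost matches between $w$ and $w'$.

The mean of $Z_0$ is $(T-1)^2/2P$. Any two of its events are independent or incompatible, so its variance is at most its mean. Since $\E Z=\bar Z$ exactly,
\[
\E|Z-\bar Z|=2\E(\bar Z-Z)_+\le2\bar Z\Pr(G^c)+2\E|Z_0-\bar Z|=O(P^{-0.1}\bar Z).
\]
Typically, therefore, $\sum_{e,e'}|Z(e,e')-\bar Z|\le T^2P^{0.95}$. For admissible $F$ and $i<T$, the sets $\Pi^iF$ and $F$ differ in at most $2T$ edges. Hence $\sum_{e,e'\in F}Z(e,e')=T^2(2d(F)+O(T))$, and so
\[
d(F)=|F|^2/4P+O(P^{0.95}).
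\]
This gives (\ref{dF}) for $|F|\ge P^{0.98}$. For smaller $F$ use (\ref{small}) with $11\gamma\le0.005$. \done

\medskip
Two consequences of (\ref{dF}) will be needed. First,
\begin{equation}\label{sF}
s(F)=P\,x(|F|/P)+O(P^{0.99}),\qquad s(F)\ge|F|/3\quad\text{if }P^{1/4}\le|F|\le P.
\end{equation}
Second, let $F_j$ be nested admissible sets with $|F_j|=j$, and fix $0<\theta\le1$. Then
\begin{equation}\label{dyad}
\sum_{P^{1/4}<j\le\theta P}\frac{d(F_j)-d(F_{j-1})}{j}=O(\theta)+o(1),
\end{equation}
because a dyadic block $n/2<j\le n$ contributes at most $2d(F_n)/n$.

\hd{Proof of Theorem 1} Let $Y_k$ be the sum of $\pi\kappa_{m(t)}^2$ over the forced steps of level $k$. Each level has $2P$ steps, and by Lemma 1 only $O(M)$ levels are in progress at once. In view of (\ref{red}), the formula for $\sigma^2_{\rm real}$ will follow from
\begin{equation}\label{goal}
\E Y_k=\big(\tfrac12+o(1)\big)\ln P\qquad\text{uniformly in }k.
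\end{equation}

We first need a deterministic bound. Let $F$ be admissible, $e\in F$ and $e'\notin F$. The word $ee'$ spells a path, which at some vertex passes from $F$ to $F^c$. There are at most $s(F)+1$ such vertices, and each lies on at most $4P(M+1)$ of these paths. Hence $s(F)+1\ge\min(|F|,|F^c|)/4(M+1)$. Taking $F=E_k$ and summing over the steps gives $Y_k=O(M^2)$. Atypical events are thus negligible in (\ref{goal}).

We may also assume that the walk is fair. The signs of $A_e$ at the free steps are independent and fair. By Hoeffding's inequality for the agents' coins, each equals the corresponding $c_j(v)$ except with probability $2e^{-2P}$. By Lemma 1, both $Y_k$ and the event (\ref{prof}) depend only on $v_0$ and the $O(MP)$ choices with $|j-k|\le2M+3$.

Fix $0<\epsilon<1/10$, and put $a=\lfloor P^{1/2-\epsilon}\rfloor$, $r=\lfloor P^{1/2-2\epsilon}\rfloor$ and $r'=P^{1/2+4\epsilon}$. The following events are typical, uniformly in $j$.
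\begin{itemize}
\item[(i)] {\em The first $a$ steps of $X^j$ visit no vertex twice.}
\\[2mm]
Until its first revisit, $X^j$ is a simple random walk from a uniform vertex. Any two positions of such a walk agree with probability $1/P$.

\item[(ii)] {\em Once $X^{j+1}$ has made $a$ steps, $|E_j^c|\le P^{1/2+3\epsilon}$.}
\\[2mm]
Couple $X^{j+1}$ to a simple random walk as in (i), independently of the register of level $j$. The positions of that walk at multiples of $M$ are independent and uniform. It misses a given cycle of at least $P^{1/2+2\epsilon}$ edges with probability at most $\exp(-P^\epsilon/3M)$. Every cycle that is met is traversed before $X^{j+1}$ moves on, and there are typically at most $P^\epsilon$ cycles.

\item[(iii)] {\em Until then, $|E_j^c|\ge3r$.}
\\[2mm]
Consider the subgraph of second choices $-c_j(v)$. For $3r\le\ell\le a$ the de Bruijn graph has at least $2^\ell/2\ell$ simple cycles of length $\ell$, because two windows of a random cyclic word agree with probability $1/P$. Each lies in the subgraph with probability $2^{-\ell}$. This event is incompatible with those for intersecting cycles, and independent of all the others jointly. Conditioning on the absence of other cycles can thus only raise its probability. So no such cycle is present with probability at most $\exp(-\sum_{\ell=3r}^a1/2\ell)=O(P^{-\epsilon/2})$.

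Select one that is present. By independence, the first $a$ positions of $X^{j+1}$ miss it except with probability $O(a^2/P)$. A vertex not reached by $X^{j+1}$ uses its second choice only after both of its in-edges belong to $E_j$. Hence no edge of this cycle can be the first to enter $E_j$.
\end{itemize}
Assume (i)--(iii) and (\ref{dF}) for all levels within $3M$ of $k$, which is still typical. At a time $t\ge a$ under consideration, let $J$ be the largest index for which $X^J$ has made $a$ steps. The levels above $J$ contain fewer than $a$ steps, and those below $J$ lack at most $(M+1)P^{1/2+3\epsilon}$ steps. Also $|E_J|\ge a$ and $|E_J^c|\ge3r$. Therefore
\begin{equation}\label{J}
m(t)\ge r,\qquad|m(t)-s(E_J)|\le r',\qquad\big|t-2P(J-1)-|E_J|\big|\le r'.
\end{equation}
With (\ref{sF}) this proves (\ref{prof}), the case $t<a$ being trivial.

While $J=k$, the number $s(E_k)$ rises above $P/3$ and then falls below $r'$. It falls only at forced steps of level $k$. Thus
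\[
Y_k\ge\sum_{r'<n\le P/3}\frac1{n+r'+1}\ge\big(\tfrac12-4\epsilon\big)\ln P-O(1).
\]

For the upper bound, the steps with $|E_k|<P$ contribute $O(1)$, by (i), (\ref{sF}) and (\ref{dyad}). Each later forced step contributes at most $1/\max(s(E_k),r)$, by (\ref{J}). The number of moves of $s(E_k)$ from $n$ to $n-1$ exceeds the number of reverse moves by at most one. The reverse moves are free steps, which are exactly the steps that lower $d(E_k^c)$. Those with $|E_k^c|>r$ have total weight $O(1)$, by (\ref{sF}) and (\ref{dyad}) applied to the complements. The others have total weight at most 1. Hence
\[
Y_k\le\sum_{n=1}^P\frac1{\max(n,r)}+O(1)\le\big(\tfrac12+2\epsilon\big)\ln P+O(1).
\]
As $\epsilon$ is arbitrary, (\ref{goal}) follows. \done

\hd{The game without external bids}
Here the choices at level 2 are correlated with the past, so (ii) needs a substitute. I use Theorem 1 of [10]: the ordered cycle lengths of a random register, divided by $2P$, converge in law to the Poisson--Dirichlet distribution with parameter 1. In particular, a bounded number of cycles covers all but an arbitrarily small fraction of the edges, with probability arbitrarily close to one. Also, the relative length of the cycle through an independent uniform edge is asymptotically uniform on $[0,1]$.

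Suppose the cycles of a random register are traversed one after another. Let $\psi(v)$ be the head of the out-edge of $v$ that is traversed first.

\hd{Lemma 4} {\em For $q,\eta>0$ there is $L$ such that, for large $M$, the following has probability at least $1-\eta$. For every order of traversal, every choice of starting edges, and every cycle $C$ with at least $qP$ edges, all but $\eta P$ vertices $v$ have one of $v,\psi(v),\dots,\psi^L(v)$ on $C$.}

\hd{Proof} Fix $L$ and $k$, and draw $k$ independent uniform edges, called marks. Colour each edge $e$ by the index of the first mark among $e,\Pi e,\dots$, or by 0 if there is none. Let $\rho(i)$ be the fraction of edges of colour $i$. For all but $O(1)$ vertices $v$, the vertices within $L$ steps of $v$ form a binary tree containing no tail of a mark. The $n=2^{L+1}$ edges leaving its leaves are its {\em exits}. I first show that, as $v$ varies, the colours of the exits behave like independent samples from $\rho$.

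Let $\mathcal E$ consist of the marks, the exits of the trees at two independent uniform vertices, and $2n$ further independent uniform edges. These edges are distinct with probability $1-o(1)$. Let $\phi$ be the first-return permutation of $\Pi$ on $\mathcal E$. Let $S$ record the switches in the two trees. Let $U$ consist of the vertices of these trees and the tails of the edges in $\mathcal E$.

Let $e'$ be the first mark and $e$ any other member of $\mathcal E$. The pair $(e,e')$ has bounded density with respect to a uniform pair, so $Z(e,e')/\bar Z\to1$ in $L^1$. Let $Z'$ count those pairs $i,j\ge1$ contributing to $Z$ for which none of $\Pi e,\dots,\Pi^ie,\Pi e',\dots,\Pi^je'$ has its tail in $U$.

Then $Z'=Z$ with probability $1-o(1)$. Indeed, on $G$ each window has at most one edit. An unedited window, other than the first of its word, is within one letter of a given vertex of $U$ with probability $O(M/P)$. This is because at least $M-L$ letters are compared either with independent letters or with a non-zero translate of themselves. Since $TM/P\to0$ and $Z'\le Z$, we conclude that $Z'/\bar Z\to1$ in $L^1$ too.

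If $(i,j)$ is counted by $Z'$, toggle the switch at the common tail of $\Pi^ie$ and $\Pi^je'$. Neither arc passes through that vertex earlier, so $(i,j)$ is still counted. This map is a measure-preserving involution. It keeps $S$ and replaces $\phi$ by $\phi\circ(e\,e')$. Summing over $(i,j)$ shows that the law of $(S,\phi)$, weighted by $Z'$, is invariant under this transposition. These transpositions generate the symmetric group. Thus $\phi$ is asymptotically uniform and independent of $S$. In particular, given $S$, the colours of the members of $\mathcal E$ other than the marks are asymptotically exchangeable.

For a switch pattern $S_0$ and colours $i_1,\dots,i_n$, put
\[
\Delta=\frac1P\sum_v{\bf 1}\{\text{the tree at $v$ has switches }S_0\}
\Big({\bf 1}\{\text{its exits have colours }i_1,\dots,i_n\}-\prod_l\rho(i_l)\Big).
\]
Represent the products by means of the $2n$ extra edges. Then $\E\Delta^2$ is a sum of four probabilities with signs $+,-,-,+$. By exchangeability they agree up to $o(1)$. So $\Delta\to0$ in probability for each of the finitely many patterns, as required.

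Call a colour {\em irregular} if it is 0, or if its arc contains the starting edge of its cycle. Edges of different regular colours are traversed in an order determined by their colours. Let $\beta$ be $\max_{i\ge1}\rho(i)$ plus the total frequency of irregular colours. A marked cycle has just one irregular colour, so [10] shows that $\beta\to0$ in probability as $M\to\infty$ and then $k\to\infty$, uniformly over traversals. In the same limit every cycle with at least $qP$ edges is marked.

Now follow $\psi$ down the tree. An out-edge has the colour of the exit to which $\Pi$ leads it. At the root we inspect the colours of two exits, and at each later vertex that of one new exit. While the colours are regular and distinct, they determine the path. Hence the fraction of $v$ whose path misses $C$ is at most
\[
(1-q/2)^{L+2}+(L+2)^2\beta+o(1).
\]
Choose $L$ large, and then $k$ large. \done

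\hd{Proof of Theorem 2} Write $A(t)=\Omega_{\mu(t)}+h(t)$, where
\[
\Omega_\mu=\sum_i\omega^i_\mu,\qquad h(t)=-\sum_i\xi^i_{\mu(t)}\sgn(\xi^i\cdot u(t)).
\]
Draw all coins in advance. Cycles refer to the register of level 1, and $o(P)$ is meant in probability.
\begin{itemize}
\item[(i)] {\em For each $\eta>0$ there is $\lambda$ such that, with probability at least $1-\eta$ for large $M$, at most $\eta P$ free steps of level 2 before time $3P$ have $|h|>\lambda\sqrt N$.}
\\[2mm]
Fix a deterministic walk of $3P$ steps, and evaluate $h$ along it. Call a set of times {\em fresh} if their histories are distinct and $u_{\mu(t')}(t)=0$ whenever $t\le t'$ belong to the set. The entries $\xi^i_{\mu(t')}$ then affect neither the values $h(t)$ at earlier times in the set nor the signs in $h(t')$. By Hoeffding's inequality, $|h|>\lambda\sqrt N$ throughout a fresh set of size $n$ with probability at most $(2e^{-\lambda^2/2})^n$. There are at most $P2^{6P}$ choices of walk and set. So, for any $\eta'>0$ and large $\lambda$, with probability $1-o(1)$ there is no such set of size $\eta'P$ or more.

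By [10], choose $q$ so that the cycles shorter than $qP$ contain at most $\eta P/2$ edges, with probability at least $1-\eta/2$. Discard their vertices. The traversals of the long cycles divide time into at most $1+2/q$ intervals. Within one interval, the remaining free steps of level 2 form a fresh set. Indeed, each of their vertices completed level 1 before the interval began, and has not been left since. Take $\eta'=\eta/(2+4/q)$.

\item[(ii)] {\em A free step of level 2 from $v$ with $|h|\le\lambda\sqrt N$ goes to $\psi(v)$ with conditional probability at least $\delta=\delta(\lambda)>0$.}
\\[2mm]
Condition on all $\xi^i$ and all coins. The $\Omega_v$ are then independent sums of fair signs, each with at least $N/3$ terms, outside an event of vanishing probability. Conditioning also on the past walk imposes a separate constraint on each $\Omega_v$. At our step the only constraint on $\Omega_v$ is a lower bound on $c_1(v)\Omega_v$, coming from the first visit. This can only increase the probability that $c_1(v)\Omega_v>\lambda\sqrt N$. The central limit theorem bounds that probability from below.

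\item[(iii)] {\em For fixed $q>0$, only $o(P)$ steps of level at least 2 occur before all cycles with at least $qP$ edges have been traversed.}
\\[2mm]
When $X^2$ first reaches $v$, let $D(v)$ be the least $i\ge0$ such that $\psi^i(v)$ has an unused out-edge, or $\infty$ if there is none. This is determined by the past. Let $n_j$ count the vertices reached by $X^2$ by time $3P$ that have $D\le j$. Each vertex with $D=0$ starts a new cycle, so $n_0=o(P)$ by Lemma 3.

If $D(v)\ge1$, the walk at once makes a free step of level 2. If this step goes to $\psi(v)$, then $D(\psi(v))\le D(v)-1$, since the set of unused edges only shrinks. The map $\psi$ is at most two-to-one. By (i), (ii) and Azuma's inequality, with probability at least $1-\eta-o(1)$,
\[
\delta\,(n_j-n_0-\eta P)\le2n_{j-1}+o(P).
\]
As $\eta$ is arbitrary, induction gives $n_j=o(P)$ for every fixed $j$.

Let $C$ be the last of the long cycles to be traversed, starting at time $t_C$. By Lemma 4, all but $\eta P$ of the vertices reached by $X^2$ before $\min(t_C,3P)$ have $D\le L$, with probability at least $1-\eta$. Hence only $o(P)$ vertices are reached.

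It remains to bound the number of steps per vertex. Reading words backwards turns $\Pi^{-1}$ into a random register, and $v_0$ is independent of $\Pi$. Lemma 4 therefore shows that, for large $L'$ and with probability close to one, every long cycle has a path of length at most $L'$ to $v_0$. The first step of level $L'+2$ leaves $v_0$. By Lemma 1 it is preceded by a step of level at least 2 from a vertex of $C$, or is itself such a step. This cannot happen before $t_C$. So $X^2$ makes at most $2L'$ steps per vertex, and $o(P)$ steps in all, before $\min(t_C,3P)$. Level 1 has only $2P$ steps, so $t_C<3P$. Finally, $C$ is traversed without interruption.
\end{itemize}
Fix $\tau<2$. For small $q$ the long cycles contain more than $\tau P$ edges, with probability close to one. By (iii), only $o(P)$ of the first $\tau P$ steps have level above 1. Applying (\ref{dF}) to $E_1(t)$ gives the stated fractions of histories. It also shows that, uniformly for $t\le\tau P$, we have $m(t)=Px(t/P)+o(P)$, and that $t^2/4P+o(P)$ steps before $t$ are forced. Hence, for $0<\theta<\tau$,
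\[
\sum_{\substack{\theta P\le t<\tau P\\ t\text{ forced}}}\kappa_{m(t)}^2\ \to\ \frac1\pi\int_\theta^\tau\frac{y/2}{x(y)}\,dy=\frac1\pi\ln\frac{2-\theta}{2-\tau}.
\]
With probability $1-\theta/2-o(1)$ the first $\theta P$ steps lie on the first cycle, and the first $2P^{1/4}$ of them are free. By (\ref{sF}) and (\ref{dyad}), the steps before $\theta P$ then contribute $O(\theta)+o(1)$. Letting $\theta\to0$ gives the limit of $Q_{\rm real}(\tau)$ for $\tau<2$. The divergence for $\tau\ge2$ follows by monotonicity. \done

\bigskip
\noindent The mechanism behind Theorem 1 is an incomplete reset. Once per period the number of unbalanced histories falls from $P/2$ to $P^{1/2+o(1)}$. The crowds have size of order $N/\sqrt m$ and grow during this fall, which produces the factor $\frac14\ln P$. This is consistent with the observation in [3] that, at small fixed $\alpha$, the real volatility grows with $N$ while the fake one does not.

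These results do not conflict with [1,2], since the periodic state is of the kind set aside there. They concern the sign payoff of [4] with zero initial scores, in the limit (\ref{lim}). The linear payoff of [1] and the limit at fixed $\alpha$ are not covered. Without the external bid, I have proved the divergence only for time windows that begin at the start of the game, and not the long-time constant $\frac14$.

\begin{thebibliography}{12}
\bibitem{r1} ACC Coolen, J. Phys. A 38 (2005) 2311, {\tt cond-mat/0410335}.
\bibitem{r2} ACC Coolen, Reply to {\tt cond-mat/0503325}, {\tt cond-mat/0503532}.
\bibitem{r3} KH Ho, WC Man, FK Chow and HF Chau, Memory is relevant in the symmetric phase of the minority game, {\tt cond-mat/0411554}.
\bibitem{r4} D Challet and YC Zhang, Physica A 246 (1997) 407.
\bibitem{r5} A Cavagna, Phys. Rev. E 59 (1999) R3783.
\bibitem{r6} D Challet and M Marsili, Phys. Rev. E 62 (2000) 1862.
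\bibitem{r7} R Manuca, Y Li, R Riolo and R Savit, Physica A 282 (2000) 559.
\bibitem{r8} P Jefferies, ML Hart and NF Johnson, Deterministic dynamics in the Minority Game, {\tt cond-mat/0103259}.
\bibitem{r9} G Acosta, I Caridi, S Guala and J Marenco, The Full Strategy Minority Game, {\tt arXiv:1101.5828}.
\bibitem{r10} R Arratia, ER Canfield and AW Hales, Random feedback shift registers, and the limit distribution for largest cycle lengths, {\tt arXiv:1903.09183}.
\bibitem{r11} C Cooper, D Ilcinkas, R Klasing and A Kosowski, Derandomizing random walks in undirected graphs using locally fair exploration strategies, ICALP 2009.
\bibitem{r12} S Bhatt, S Even, D Greenberg and R Tayar, J. Graph Algorithms Appl. 6 (2002) 157.
\end{thebibliography}

\end{document}
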